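# Order isomorphisms between effect algebras of arbitrary unital JB-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the order isomorphisms between the effect algebras $[0,1]$ of arbitrary unital JB-algebras, and hence of arbitrary unital C\*-algebras. No linearity or continuity is assumed, and the algebras need not contain nontrivial projections. Every such map induces a canonical Jordan isomorphism, so the partially ordered set $[0,1]$ determines the algebra. If there is no nonzero associative ideal, the order isomorphisms are exactly the compositions of a Jordan isomorphism with an explicit fractional linear map. We also show that all order isomorphisms of the positive cone are linear if and only if there is no nonzero associative ideal. This solves a problem of van Imhoff and Roelands.

## 1. Introduction

Throughout, $A$ and $B$ are unital JB-algebras, for example self-adjoint parts of unital C\*-algebras. We write $A_+$ for the positive cone, $A_{++}$ for the set of its invertible elements, and
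$$E(A)=[0,1],\qquad E^\circ(A)=\{x\in A: x,\,1-x\in A_{++}\}.$$
The quadratic representation is $U_ac=2a\circ(a\circ c)-a^2\circ c$, which equals $aca$ for operators. An *order isomorphism* is a bijection that preserves order in both directions.

### Known results

Molnár [Mol] and Šemrl [Š] described the order automorphisms of the effect algebra of $B(H)$, and Drnovšek [D] simplified the proofs. The strongest extensions known to us are the following.

* Roelands and Wortel [RW, Theorem 4.8] describe the order isomorphisms between effect algebras of **atomic JBW-algebras**.
* Mori [Mor] treats **von Neumann algebras** without a type I$_1$ summand. An order isomorphism fixing $\frac12$ extends to a Jordan isomorphism. The possible images of $\frac12$ are the effects $b$ for which $b$ and $1-b$ are locally measurably invertible.
* El Khatiri [E] treats effect algebras and cones of **AW\*-algebras**. For general unital C\*-algebras he describes the order isomorphisms of the *whole self-adjoint part*, by extending them to regular monotone completions. See [E] also for earlier work on algebras of continuous functions.
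* Van Imhoff and Roelands [IR] describe the order isomorphisms between cones of atomic JBW-algebras. In their introduction they pose the problem of classifying the unital JB-algebras for which all order isomorphisms of the cone are linear. For cones of general C\*-algebras, Hatori and Oi [HO] describe the order isomorphisms that are assumed to be positively homogeneous.

The results on effect algebras in [RW], [Mor] and [E] rely on atoms or on Dye's theorem for projection lattices. We use neither atoms nor projections of $A$.

### New results

Call $k\in A_+$ **dense** if for every nonzero $a\in A_+$ there is a nonzero $d\in A_+$ with $d\le a$ and $d\le k$. This is Mori's order-theoretic form of local measurable invertibility. Call $k$ **almost invertible** if it is dense and
$$[0,k]=U_{k^{1/2}}E(A).$$
Call an effect $b$ **admissible** if $b$ and $1-b$ are almost invertible. For any $b\in E(B)$ put
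$$\Phi_b(x)=U_{b^{1/2}}\Big(\big(b+U_{(1-b)^{1/2}}(x^{-1}-1)\big)^{-1}\Big),\qquad x\in E^\circ(B).$$

Every $A$ has a largest associative ideal $I_A$ (Lemma 3.1). For a C\*-algebra it is the self-adjoint part of the largest commutative ideal.

**Theorem A.** *Suppose that $I_A=0$. If $f:E(A)\to E(B)$ is an order isomorphism, then $b=f(\frac12)$ is admissible, and there is a unique Jordan isomorphism $J:A\to B$ such that*
$$f(x)=\Phi_b(Jx)\qquad(x\in E^\circ(A)).\tag{1}$$
*Conversely, for every admissible $b\in E(B)$ and every Jordan isomorphism $J:A\to B$, exactly one order isomorphism $f:E(A)\to E(B)$ satisfies (1).*

Let $\Omega_B$ be the space of characters of $B$ that do not vanish on $I_B$. We will see that $I_B\cong C_0(\Omega_B)$.

**Theorem B.** *Let $A$ and $B$ be arbitrary unital JB-algebras, let $f:E(A)\to E(B)$ be an order isomorphism, and put $b=f(\frac12)$. There is a unique Jordan isomorphism $J:A\to B$ with the following two properties.*

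1. *$f(x)-\Phi_b(Jx)\in I_B$ for all $x\in E^\circ(A)$.*
2. *For every $\omega$ in some dense $G_\delta$ subset of $\Omega_B$ there is an increasing homeomorphism $f_\omega$ of $[0,1]$ such that $\omega(f(x))=f_\omega(\omega(Jx))$ for all $x\in E(A)$.*

*These data determine $f$. In particular, $E(A)$ and $E(B)$ are order isomorphic if and only if $A$ and $B$ are Jordan isomorphic.*

The ideal $I_A$ need not be a direct summand. We do not study the commutative question of which families $(f_\omega)$ occur.

**Corollary C.** *The following conditions on $A$ are equivalent, where $B$ ranges over all unital JB-algebras.*

1. *$I_A=0$.*
2. *Every order isomorphism $E(A)\to E(B)$ sending $\frac12$ to $\frac12$ extends to a Jordan isomorphism.*
3. *Every order isomorphism $A_+\to B_+$ has the form $U_yJ$, with $y\in B_{++}$ and $J$ a Jordan isomorphism.*
4. *Every order isomorphism $A\to B$ is affine.*

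*Without any hypothesis on $I_A$, each of the partially ordered sets $A_+$ and $A$ determines $A$ up to Jordan isomorphism.*

**Corollary D.** (a) *If $B$ is a JBW-algebra, then $I_B$ is a direct summand, and $b\in E(B)$ is admissible if and only if $b$ and $1-b$ are dense.*

(b) *If $B$ is norm separable, then $b\in E(B)$ is admissible if and only if $b\in E^\circ(B)$.*

Thus both atomicity and the existence of a predual can be dropped from the main theorem of [RW]. To our knowledge, Theorems A and B are new already for JBW-algebras and for unital C\*-algebras. The equivalence (1)⇔(3) in Corollary C solves the problem from [IR]. For C\*-algebras, (1)⇒(4) is essentially El Khatiri's result.

The main step is to show that the scalings $x^{-1}-1\mapsto\lambda(x^{-1}-1)$ can be defined from the order alone when $I_A=0$ (Section 5). The difficulty is that $f(E^\circ(A))$ can be disjoint from $E^\circ(B)$, so the definition has to work at boundary points.

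## 2. Preliminaries

Scalars are identified with multiples of $1$. Products of functions of one element are taken in the functional calculus, and $U_ac^{-1}$ means $U_a(c^{-1})$. Limits are in norm unless stated otherwise. We use these standard facts from [AS, Chapters 1–5] and [HS, Chapters 3–4].

**(F1)** The JB-subalgebra generated by $1$ and two elements is a Jordan algebra of self-adjoint operators (Shirshov–Cohn). We may therefore compute with two elements as with operators. Each $U_a$ is positive, $U_{U_ac}=U_aU_cU_a$, and $U_{\phi(a)}U_{\psi(a)}=U_{(\phi\psi)(a)}$. For invertible $a,c$ we have $U_a^{-1}=U_{a^{-1}}$ and $(U_ac)^{-1}=U_{a^{-1}}c^{-1}$. Inversion reverses the order of $A_{++}$.

**(F2)** Pure states determine the order. A unital linear order isomorphism is a Jordan isomorphism.

**(F3)** Quotients by closed ideals are JB-algebras. Unital Jordan homomorphisms commute with the functional calculus, so effects lift from quotients. Jordan homomorphisms have closed range. The pure states of a quotient are the pure states that vanish on the ideal.

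**(F4)** The bidual $A^{**}$ is a JBW-algebra. Its product is separately weak\* continuous, and jointly $\sigma$-strongly continuous on bounded sets. The unit ball of $A$ is $\sigma$-strongly dense in that of $A^{**}$. The support projection $p\in A^{**}$ of a pure state $\rho$ satisfies $U_py=\rho(y)p$ for all $y\in A^{**}$.

**(F5)** The weak\* closure in $A^{**}$ of a closed ideal $H$ is $cA^{**}$ for a central projection $c$, and $c$ is the weak\* limit of a net in $H\cap E(A)$. A pure state $\rho$ that does not vanish on $H$ satisfies $\rho(c)=1$.

Following Drnovšek [D], we pass between effects and the cone. Put
$$\langle X\rangle=(1+X)^{-1}\qquad(X\in A_+).$$
This is an order anti-isomorphism of $A_+$ onto the invertible effects, and it maps $A_{++}$ onto $E^\circ(A)$.

Every effect $x$ is the decreasing limit of the invertible effects $x+(1-x)/n$. Every invertible effect $x$ is the increasing limit of $(1-1/n)x\in E^\circ(A)$, $n\ge2$. Monotone limits are infima or suprema. Hence
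$$\text{order isomorphisms }E(A)\to E(B)\text{ that agree on }E^\circ(A)\text{ are equal.}\tag{2}$$

For $x\in E(A)$, $\lambda>0$ and $Y\in A_+$ define
$$\sigma_\lambda x=x\,(x+\lambda(1-x))^{-1},\qquad x\oplus Y=U_{x^{1/2}}(1+U_{x^{1/2}}Y)^{-1}.$$
Both expressions are continuous in $x$, and
$$\sigma_\lambda\langle X\rangle=\langle\lambda X\rangle,\qquad\langle X\rangle\oplus Y=\langle X+Y\rangle.$$
By continuity, the $\sigma_\lambda$ are order automorphisms of $E(A)$ with $\sigma_\lambda\sigma_\mu=\sigma_{\lambda\mu}$. Also $x\oplus Y\le x$ and $x\oplus Y\le\langle Y\rangle$.

**Lemma 2.1.** *Let $t\in A_+$.*

(a) *For $a,c\in A_{++}$, we have $U_ta^{-1}\le c$ if and only if $U_tc^{-1}\le a$. In particular, for $z\in E(A)$ and $X\in A_+$,*
$$z\le\langle X\rangle\iff U_{z^{1/2}}X\le1-z.\tag{3}$$
*So the set of $X\in A_+$ with $z\le\langle X\rangle$ is convex.*

(b) *$U_t$ preserves existing suprema and infima of norm bounded subsets of $A$.*

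(c) *For $a\in A_+$, $c,d\in A$ and $\eta>0$,*
$$U_{c+d}\,a\le(1+\eta)U_ca+(1+\eta^{-1})U_da.$$

*Proof.* (a) For invertible $t$, take inverses. In general, let $U_ta^{-1}\le c$ and $\delta>0$. For small $\varepsilon>0$ we have $U_{t+\varepsilon}a^{-1}\le c+\delta$, and so $U_{t+\varepsilon}(c+\delta)^{-1}\le a$. Let $\varepsilon\to0$ and then $\delta\to0$. For (3), take $t=z^{1/2}$, $a=1$ and $c=\langle X\rangle$.

(b) Let $s=\sup S$ with $S$ bounded, and let $w$ be an upper bound of $U_tS$. Given $\delta>0$, the element $w+\delta$ is an upper bound of $U_{t+\varepsilon}S$ for small $\varepsilon>0$. Since $U_{t+\varepsilon}$ is an order automorphism, $w+\delta\ge U_{t+\varepsilon}s$. Hence $w\ge U_ts$. (For C\*-algebras this is in [H].)

(c) The difference of the two sides is $U_{\eta^{1/2}c-\eta^{-1/2}d}\,a\ge0$. ∎

Part (a) of the next lemma is a classical property of extreme points. Part (c) is a case of Schäffer's theorem [Sch]. We include the short proofs.

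**Lemma 2.2.** (a) *If $\rho$ is a pure state and $a_1,a_2\in A$, then*
$$\inf\{\rho(c):c\ge a_1,a_2\}=\max(\rho(a_1),\rho(a_2)).$$

(b) *For $a_1,a_2\in A_+$,*
$$a_1+a_2=\inf\{c\in A:\ \theta c\ge a_1\text{ and }(1-\theta)c\ge a_2\text{ for some }\theta\in(0,1)\}.$$

(c) *A positively homogeneous order isomorphism $G:A_+\to B_+$, or $G:A_{++}\to B_{++}$, equals $U_{G(1)^{1/2}}J$ for a Jordan isomorphism $J$, and $G(1)$ is invertible.*

*Proof.* (a) The left side is a sublinear function $N(a_1,a_2)$ on $A\times A$. By Hahn–Banach there is a linear functional $(\rho_1,\rho_2)\le N$ that agrees with $N$ at the given pair. Since $N\le0$ on $(-A_+)\times(-A_+)$, both $\rho_i$ are positive. Since $N(a,a)=\rho(a)$, their sum is $\rho$. Purity gives $\rho_1=\theta\rho$ with $\theta\in[0,1]$. Thus $N(a_1,a_2)=\theta\rho(a_1)+(1-\theta)\rho(a_2)$, which is at most the maximum. The reverse inequality is clear.

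(b) Clearly $a_1+a_2$ is a lower bound. Given a pure state $\rho$ and $\varepsilon>0$, put $\theta=(\rho(a_1)+\varepsilon)/(\rho(a_1+a_2)+2\varepsilon)$. By (a) there is $c\ge a_1/\theta,\ a_2/(1-\theta)$ with $\rho(c)\le\rho(a_1+a_2)+3\varepsilon$. By (F2), every lower bound is at most $a_1+a_2$.

(c) By (b), $G$ is additive, so it extends to a linear order isomorphism $A\to B$. Then $G(1)$ is an order unit, hence invertible. Apply (F2) to $U_{G(1)^{-1/2}}G$. ∎

## 3. The associative ideal

Let $\mathcal P_A$ be the set of pure states that are not characters. If $\rho$ is pure and $c\in A_{++}$, then $\rho\circ U_c$ is a positive multiple of a pure state, because $U_c$ is a linear order automorphism. A character $\chi$ satisfies $\chi\circ U_{c^{-1}}=\chi(c)^{-2}\chi$. Therefore
$$\rho\in\mathcal P_A,\ c\in A_{++}\ \Longrightarrow\ \rho\circ U_c\text{ is a positive multiple of a member of }\mathcal P_A.\tag{4}$$
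For a closed ideal $H$, write $a\le_Hc$ if $a+H\le c+H$ in $A/H$.

**Lemma 3.1.** *The set $I_A=\bigcap_{\rho\in\mathcal P_A}\ker\rho$ is the largest associative ideal of $A$. We have $a\le_{I_A}c$ if and only if $\rho(a)\le\rho(c)$ for all $\rho\in\mathcal P_A$. Moreover $I_{A/I_A}=0$.*

*Proof.* By (4), the closed subspace $I_A$ is invariant under $U_c$ for $c\in A_{++}$. It is an ideal because $U_{1+\delta c}a-U_{1-\delta c}a=4\delta\,c\circ a$. An associator of elements of $I_A$ is annihilated by $\mathcal P_A$ and by all characters, so it is zero.

Let $H$ be an associative ideal, which we may assume closed. Let $\rho$ be a pure state that does not vanish on $H$. With $p$ and $c$ as in (F4) and (F5), the algebra $cA^{**}$ is associative and contains $p$. So $U_p$ is multiplicative, and $\rho$ is a character. Hence $H\subseteq I_A$.

Suppose that $\rho(a)\le0$ for all $\rho\in\mathcal P_A$. By (4) and continuity, $\rho(U_ca)\le0$ for all $c\in A_+$. Taking $c=a_+$ gives $\rho(a_+^3)=0$, hence $\rho(a_+)=0$. Thus $a_+\in I_A$ and $a\le_{I_A}0$. The converse is clear.

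Finally, the members of $\mathcal P_A$ induce pure states of $A/I_A$ that are not characters and that separate points. ∎

**Lemma 3.2.** *An effect $z$ lies in $I_A$ if and only if $\sup\{z',x\}$ exists in $E(A)$ for all $z'\in[0,z]$ and $x\in E(A)$. Consequently, every order isomorphism $E(A)\to E(B)$ maps $I_A\cap E(A)$ onto $I_B\cap E(B)$.*

*Proof.* Let $z\in I_A$. Then $z'$ and $(z'-x)_+$ lie in $I_A$. The element $s=x+(z'-x)_+$ satisfies $\rho(s)=\max(\rho(z'),\rho(x))$, both for $\rho\in\mathcal P_A$ and for characters $\rho$. So $s$ is the supremum.

Conversely, suppose the suprema exist. The map $a\mapsto a(1+a)^{-1}$ is an order isomorphism of $A_+$ onto an upward directed lower subset of $E(A)$, and it sends $z$ into $[0,z]$. Hence $s=\sup\{z,c\}$ exists in $A$ for each $c\in A_+$.

Let $\rho$ be pure with $\rho(z)>0$, and let $c\in A_+$ satisfy $\rho(c)=\rho(z)$. For $a\in A$ and small real $\delta$, the functional $\rho\circ U_{1+\delta a}$ is a positive multiple of a pure state. Lemma 2.2(a) gives
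$$\rho(U_{1+\delta a}s)=\max\big(\rho(U_{1+\delta a}z),\ \rho(U_{1+\delta a}c)\big).$$
The left side is a polynomial in $\delta$. The two polynomials on the right agree at $0$, so their derivatives at $0$ must agree. That is, $\rho(a\circ z)=\rho(a\circ c)$. Comparing with the choice $c=\rho(z)1$, we get $\rho(a\circ c)=\rho(a)\rho(c)$. The elements $c$ under consideration span $A$, so $\rho$ is a character. Thus $z\in I_A$. ∎

The next lemma supplies substitutes for projections.

**Lemma 3.3.** *Let $\rho\in\mathcal P_A$, $t\in A_+$, $\theta\in(0,1)$ and $\varepsilon>0$. There are $g,h\in E(A)$ with $U_{1-h}\,g=0$ such that $\rho(U_tg)$ and $\rho(U_th)$ are within $\varepsilon$ of $\theta\rho(t^2)$.*

*Proof.* Since $U_{t+\delta}\to U_t$ in operator norm, we may assume $t$ is invertible. By (4) we may then assume $t=1$.

Let $p\in A^{**}$ be the support of $\rho$. If the Peirce space $\{y\in A^{**}:p\circ y=y/2\}$ were zero, then $A^{**}=\mathbb Rp\oplus U_{1-p}A^{**}$ and $\rho$ would be a character. So it contains some $y\ne0$.

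Regard $p,y$ as operators. Then $y=v+v^*$ with $v=(1-p)yp\ne0$, and $v^*v=py^2p=\rho(y^2)p$. Rescale $y$ so that $v^*v=p$. Then $vv^*=y^2-p$, and
$$q=\theta p+\sqrt{\theta(1-\theta)}\,y+(1-\theta)(y^2-p)$$
is a projection in $A^{**}$ with $U_pq=\theta p$. Hence $\rho(q)=\theta$.

Choose a net $(a_i)$ in the unit ball of $A$ converging $\sigma$-strongly to $q$. By (F4) and polynomial approximation, $\rho(\phi(a_i))\to\rho(\phi(q))$ for all $\phi\in C[-1,1]$. Take continuous $\phi_1,\phi_2:[-1,1]\to[0,1]$ with $\phi_j(0)=0$, $\phi_j(1)=1$ and $\phi_1(1-\phi_2)=0$. For large $i$, the elements $g=\phi_1(a_i)$ and $h=\phi_2(a_i)$ are as required. ∎

## 4. Dense elements

For $m\in A_+$ define the increasing sequence of effects
$$e_n(m)=m^{1/2}(m^{1/2}+1/n)^{-1}.$$
Suppose $d\in A_+$ and $d^2\le Cm$ for a constant $C$. This holds in particular if $0\le d\le m$. Computing with operators gives $\|d(1-e_n(m))\|^2\le C\|m(1-e_n(m))^2\|\to0$. Therefore
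$$U_{e_n(m)}\,d\to d.\tag{5}$$

**Lemma 4.1.** *Let $k\in A_+$ be dense. Put $t=k^{1/2}$ and $e_n=e_n(k)$.*

(a) *$U_t$ is an order embedding, that is, $U_ta\le0$ implies $a\le0$. Moreover $\sup_ne_n=\sup_{\delta>0}k(k+\delta)^{-1}=1$.*

(b) *Let $g,h\in E(A)$ satisfy $U_{1-h}\,g=0$. If $0\le Z\le k$ and $Z\le C\,U_tg$ for some $C>0$, then $Z\le U_th$.*

(c) *If $k$ is almost invertible and $m\ge\varepsilon k$ for some $\varepsilon>0$, then $m$ is almost invertible.*

*Proof.* (a) Suppose $U_ta\le0$ but $a\not\le0$. Choose $\delta>0$ with $(a-\delta)_+\ne0$, and a nonzero $d\ge0$ below both $k$ and $(a-\delta)_+$. Regard $a,d$ as operators. The range of $d$ lies in the spectral subspace of $a$ for $[\delta,\infty)$, so $U_da\ge\delta d^2$.

On the other hand, $d_n=U_{e_n}d\to d$ by (5), and
$$U_{d_n}a=U_{e_n}U_dU_{(t+1/n)^{-1}}U_ta\le0.$$
Hence $U_da\le0$, a contradiction.

If $a$ is an upper bound of either family in (a), applying $U_t$ and taking the limit gives $U_ta\ge k=U_t1$. So $a\ge1$.

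(b) Put $Z_n=U_{(t+1/n)^{-1}}Z$. Then $0\le Z_n\le1$ and $Z_n\le CU_{e_n}g$. Also $U_tZ_n\to Z$ by (5). Lemma 2.1(c) gives
$$U_{e_n}g\le2g+2U_{1-e_n}g\le2g+2(1-e_n).$$
Thus $U_{1-h}Z_n\le2C\,U_{1-h}(1-e_j)$ for $n\ge j$. Using Lemma 2.1(c) with $1=h+(1-h)$, we obtain
$$Z_n\le(1+\eta)h+2C(1+\eta^{-1})\,U_{1-h}(1-e_j)\qquad(n\ge j).$$
Apply $U_t$ and let $n\to\infty$:
$$Z-(1+\eta)U_th\le2C(1+\eta^{-1})\,U_tU_{1-h}(1-e_j).$$
By (a) and Lemma 2.1(b), the right side has infimum $0$ over $j$. Now let $\eta\to0$.

(c) Clearly $m$ is dense. Let $0\le w\le m$, and put $\tau=m^{1/2}$ and $r_n=U_{(\tau+1/n)^{-1}}w\in E(A)$. By (5), $U_\tau r_n\to w$ and $t_j:=U_{e_j(m)}t\to t$. Since
$$U_{t_j}=U_{e_j(m)}U_tU_{(\tau+1/j)^{-1}}U_\tau,$$
the sequence $(U_{t_j}r_n)_n$ converges for each $j$. As $U_{t_j}\to U_t$ in operator norm, $(U_tr_n)$ converges too. Its limit lies in $[0,k]$, so it equals $U_tr$ for some $r\in E(A)$.

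Fix a sign and put $d_n=\pm(r_n-r)$. Then $\|d_n\|\le1$, and $U_{e_j}d_n\to0$ for each $j$. Lemma 2.1(c), applied to $1+d_n\ge0$, gives
$$d_n\le\eta+(1+\eta)U_{e_j}d_n+2(1+\eta^{-1})(1-e_j).$$
Apply $U_\tau$ and let $n\to\infty$:
$$\pm(w-U_\tau r)\le\eta m+2(1+\eta^{-1})U_\tau(1-e_j).$$
Take the infimum over $j$ as in (b), and let $\eta\to0$. This gives $w=U_\tau r$. ∎

## 5. The order determines the scalings

For $x\in E(A)$ and $\lambda>0$, let $T_\lambda(x)$ be the set of effects $y$ for which there are effects $u,v,w$ such that:

* **(T1)** $x\le v$, and every effect below both $u$ and $v$ is below $x$;
* **(T2)** every effect above both $u$ and $x$ is above $w$;
* **(T3)** $y\le v$ and $y\le\sigma_\lambda w$.

This definition uses only the order and the single map $\sigma_\lambda$. For $\lambda=1$ it uses only the order.

The model case is $x=\frac12$, $u=1-p$, $v=\langle1-p\rangle$ and $w=\langle p\rangle$, with $p$ a projection. It was suggested by Mori's arguments with complementary projections [Mor, Section 3].

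**Proposition 5.1.** *Suppose $I_A=0$. Let $X\in A_+$ be dense, let $\lambda>0$, and put $\kappa=\lambda/(1+\lambda)$. Then*
$$\sup T_\lambda(\langle X\rangle)=\langle\kappa X\rangle\quad\text{in }E(A).$$

*Proof.* Put $x=\langle X\rangle$.

*It is an upper bound.* Let $y,u,v,w$ satisfy (T1)–(T3). Then $v=\langle V\rangle$ with $0\le V\le X$. The effect $u\oplus V$ is below $u$ and $v$, hence below $x$. By Lemma 2.1(a) this means
$$U_{u^{1/2}}(1+X)\le1+U_{u^{1/2}}V.$$
By (3) it follows that $u\le\langle X-V\rangle$. Also $x\le\langle X-V\rangle$, so (T2) gives $w\le\langle X-V\rangle$. Thus $y\le\langle V\rangle$ and $y\le\langle\lambda(X-V)\rangle$. Since
$$\kappa V+(1-\kappa)\lambda(X-V)=\kappa X,$$
the convexity in Lemma 2.1(a) yields $y\le\langle\kappa X\rangle$.

*It is the least upper bound.* Fix $\rho\in\mathcal P_A$ and $\varepsilon>0$. Take $g,h$ from Lemma 3.3 with $t=X^{1/2}$ and $\theta=1-\kappa$. Put
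$$Q_0=U_tg,\qquad Q=(Q_0-\varepsilon)_+,\qquad V=X-Q,\qquad W=U_th.$$
Note that $0\le Q\le Q_0\le X$. Define
$$u=(1-Q_0/\varepsilon)_+,\qquad v=\langle V\rangle,\qquad w=\langle W\rangle.$$

We check (T1). Clearly $x\le v$. Let $z$ be an effect below $u$ and $v$. Then $0\le U_{Q^{1/2}}z\le U_{Q^{1/2}}u=0$. Computing with the operators $z,Q$ gives $U_{z^{1/2}}Q=0$. By (3),
$$U_{z^{1/2}}X=U_{z^{1/2}}V\le1-z,$$
and so $z\le x$.

We check (T2). An effect $z$ above $u$ and $x$ has the form $\langle Z\rangle$ with $0\le Z\le X$. Moreover,
$$Z\le(1+\|X\|)(1-z)\le(1+\|X\|)(1-u)\le\varepsilon^{-1}(1+\|X\|)\,U_tg.$$
Lemma 4.1(b) gives $Z\le W$, that is, $z\ge w$.

The choice of $g,h$ gives $\rho(V)\le\kappa\rho(X)+2\varepsilon$ and $\rho(\lambda W)\le\kappa\rho(X)+\lambda\varepsilon$. By Lemma 2.2(a) there is $Y\ge V,\ \lambda W$ with
$$\rho(Y)\le\kappa\rho(X)+(3+\lambda)\varepsilon.$$
Then $\langle Y\rangle\in T_\lambda(x)$.

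Any upper bound of $T_\lambda(x)$ in $E(A)$ therefore has the form $\langle L\rangle$, with $L\le Y$ for all the elements $Y$ just constructed. Hence $\rho(L)\le\kappa\rho(X)$ for every $\rho\in\mathcal P_A$. Since $I_A=0$, Lemma 3.1 gives $L\le\kappa X$. ∎

**Theorem 5.2.** *If $I_A=0$ and $f:E(A)\to E(B)$ is an order isomorphism, then $f\sigma_\lambda=\sigma_\lambda f$ for all $\lambda>0$.*

*Proof.* By Lemma 3.2, $I_B=0$. The set $\Lambda=\{\lambda>0:f\sigma_\lambda=\sigma_\lambda f\}$ is a multiplicative group. Let $\lambda\in\Lambda$. We show that $\kappa=\lambda/(1+\lambda)\in\Lambda$.

The element $1-x$ is dense exactly when, for every effect $z\ne1$, the effects $x$ and $z$ have a common upper bound in $E(A)\setminus\{1\}$. So $1-x$ is dense if and only if $1-f(x)$ is dense.

Let $\mathcal D$ be the set of effects $x$ such that $x$ and $f(x)$ are invertible and $1-x$ is dense. Let $x\in\mathcal D$. Then $x^{-1}-1\ge1-x$ is dense, and likewise $f(x)^{-1}-1$ is dense. Since $\lambda\in\Lambda$, we have $f(T_\lambda(x))=T_\lambda(f(x))$. Proposition 5.1, applied in both algebras, gives $f(\sigma_\kappa x)=\sigma_\kappa f(x)$.

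Now let $x\in E^\circ(A)$. For $n\ge2$ put
$$y_n=f(x)+(1-f(x))/n,\qquad x_n=f^{-1}(y_n).$$
Both $y_n$ and $x_n\ge x$ are invertible, and $1-y_n=(1-1/n)(1-f(x))$ is dense. So $x_n\in\mathcal D$. Also $x=\inf x_n$, because $f(x)=\inf y_n$. The order isomorphisms $f\sigma_\kappa$ and $\sigma_\kappa f$ therefore agree at $x$. By (2), $\kappa\in\Lambda$.

Starting from $1\in\Lambda$, we obtain $\frac12,\frac13,\ldots\in\Lambda$. So $\Lambda$ contains all positive rationals. Finally, if $\lambda_n\downarrow\lambda>0$, then $\sigma_\lambda x=\sup_n\sigma_{\lambda_n}x$ for every effect $x$. Hence $\Lambda=(0,\infty)$. ∎

## 6. Proof of Theorem A

We first recover addition from the scalings. For effects $x,y$ put
$$\Sigma(x,y)=\{z\in E(A):\ z\le\sigma_{1/\theta}\,x\text{ and }z\le\sigma_{1/(1-\theta)}\,y\text{ for some }\theta\in(0,1)\}.$$
This set is symmetric in $x$ and $y$.

**Lemma 6.1.** *For $x\in E(A)$ and $Y\in A_+$, we have $\sup\Sigma(x,\langle Y\rangle)=x\oplus Y$.*

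*Proof.* Let $z$ belong to the set, with parameter $\theta$. Choose invertible effects $\langle X_n\rangle$ decreasing to $x$ in norm. Then $z\le\langle X_n/\theta\rangle$ and $z\le\langle Y/(1-\theta)\rangle$. By convexity, $z\le\langle X_n+Y\rangle$, and the right side converges to $x\oplus Y$.

For the converse put $t=x^{1/2}$. Let $\mathcal C$ be the set of $c\in A$ such that $\theta c\ge1-x$ and $(1-\theta)c\ge U_tY$ for some $\theta\in(0,1)$. For such $c$ and $\theta$ we have $x+c\ge1$. The effect $z=U_t(x+c)^{-1}$ satisfies
$$z\le U_t\big(x+(1-x)/\theta\big)^{-1}=\sigma_{1/\theta}\,x.$$
Since $U_t(1+Y/(1-\theta))\le x+c$, Lemma 2.1(a) also gives $z\le\langle Y/(1-\theta)\rangle$. So $z\in\Sigma(x,\langle Y\rangle)$.

By Lemma 2.2(b), $\inf_{c\in\mathcal C}(x+c)=1+U_tY$. Taking inverses and using Lemma 2.1(b), we get $\sup_{c\in\mathcal C}U_t(x+c)^{-1}=x\oplus Y$. ∎

### Every order isomorphism has the form (1)

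Let $I_A=0$ and let $f:E(A)\to E(B)$ be an order isomorphism. Put $b=f(\frac12)$, $t=b^{1/2}$ and $s=(1-b)^{1/2}$.

*Step 1: $b$ is admissible.* Density of an effect is a property of the ordered set of effects. As $\frac12$ is dense, so is $b$.

The map $\psi(x)=x\oplus1=x(1+x)^{-1}$ is an order isomorphism of $E(A)$ onto $[0,\frac12]$. By Lemma 6.1, $\psi(x)=\sup\Sigma(x,\frac12)$. So $\psi'=f\psi f^{-1}$ is an order isomorphism of $E(B)$ onto $[0,b]$, and Theorem 5.2 gives $\psi'(y)=\sup\Sigma(b,y)$. By Lemma 6.1 in $B$,
$$\psi'(\langle Y\rangle)=b\oplus Y=U_t(1+U_tY)^{-1}\qquad(Y\in B_+).$$
In particular, $\psi'$ maps $[\frac12,1]=\{\langle Y\rangle:Y\in E(B)\}$ onto $[U_t(1+b)^{-1},b]$.

Let $0\le w\le b$. Then $U_t(1+w)^{-1}$ lies in this last interval, so it equals $U_t(1+U_tY)^{-1}$ for some $Y\in E(B)$. By Lemma 4.1(a), $U_t$ is injective, and hence $w=U_tY$. Thus $b$ is almost invertible. The same argument applied to $x\mapsto1-f(1-x)$ shows that $1-b$ is almost invertible.

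*Step 2: the range of $\Phi_b$.* For $Y\in B_{++}$ we have
$$\Phi_b(\langle Y\rangle)=U_t(b+U_sY)^{-1}.$$
This expression is defined and continuous as a function of $b\in E(B)$. When $b\in E^\circ(B)$ it equals $\langle U_{st^{-1}}Y\rangle$. By continuity, for every $b$ the map $\Phi_b$ takes values in $E(B)$ and commutes with all $\sigma_\lambda$. Also $\Phi_b(\frac12)=b$.

For our admissible $b$, Lemma 4.1(a) now shows that $\Phi_b$ is an order embedding of $E^\circ(B)$ into
$$\mathcal O=\bigcup_{\lambda\ge1}[\sigma_\lambda b,\ \sigma_{1/\lambda}b].$$
We show that it is onto. Let $\sigma_\lambda b\le w\le\sigma_{1/\lambda}b$. Then $0\le w\le\lambda b$, so $w=U_tr$ for some $r\in B_+$. By Lemma 4.1(a),
$$(b+\lambda s^2)^{-1}\le r\le(b+\lambda^{-1}s^2)^{-1}.$$
Hence $\lambda^{-1}s^2\le r^{-1}-b\le\lambda s^2$. Since $s^2$ is almost invertible, $r^{-1}-b=U_sY$ with $\lambda^{-1}\le Y\le\lambda$. So $w=\Phi_b(\langle Y\rangle)$.

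*Step 3: the Jordan isomorphism.* By Theorem 5.2, $f(E^\circ(A))=\mathcal O$. Thus the equation
$$f(\langle X\rangle)=\Phi_b(\langle GX\rangle)$$
defines a positively homogeneous order isomorphism $G:A_{++}\to B_{++}$ with $G(1)=1$. By Lemma 2.2(c), $G$ extends to a Jordan isomorphism $J$. This proves (1). The map $J$ is unique because $\Phi_b$ is injective.

### Every admissible effect occurs

In view of (2), the following proposition completes the proof of Theorem A.

**Proposition 6.2.** *If $b\in E(B)$ is admissible, then $\Phi_b$ extends to an order automorphism of $E(B)$.*

*Proof.* Fix an almost invertible $k\le\frac12$. In this proof put $t=k^{1/2}$ and
$$D=\{m\in B_+:\ m\ge\varepsilon k\text{ for some }\varepsilon>0\}.$$
By Lemma 4.1(c), all elements of $D$ are almost invertible. We extend the map $m\mapsto U_tm^{-1}$ to $D$.

*Step 1: for $m\in D$, the supremum $S(m)=\sup_{\delta>0}U_t(m+\delta)^{-1}$ exists.* Let $m\ge\varepsilon k$. Then $U_t(m+\delta)^{-1}\le1/\varepsilon$. Put $\tau=m^{1/2}$ and write $k=U_\tau r$ with $r\ge0$. We have
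$$U_tU_t(m+\delta)^{-1}=U_k(m+\delta)^{-1}=U_\tau U_r\big(m(m+\delta)^{-1}\big).$$
By Lemmas 4.1(a) and 2.1(b), these elements have supremum $U_\tau r^2$. It lies in $[0,k/\varepsilon]$, hence in the range of the order embedding $U_t$. So $S(m)$ exists, and
$$U_tS(m)=\sup_{\delta>0}U_k(m+\delta)^{-1}=U_\tau r^2.\tag{6}$$
The map $S$ reverses order. It maps $D$ into $D$, because $S(m)\ge k/(\|m\|+1)$. For invertible $m$ we have $S(m)=U_tm^{-1}$. In particular $S(1)=k$, and $S(k)=1$ by Lemma 4.1(a).

*Step 2: $S$ is an involution.* For $m,m'\in D$, the inequality $S(m)\le m'$ says that $U_t(m+\delta)^{-1}\le m'+\delta'$ for all $\delta,\delta'>0$. By Lemma 2.1(a),
$$S(m)\le m'\iff S(m')\le m.$$
Thus $S(S(m))\le m$ for all $m\in D$. Put $m_0=S(S(m))$. Applying this inequality to $S(m)$ gives $S(m_0)\le S(m)$. Since $S$ reverses order, $S(m_0)=S(m)$.

Suppose $m_0\ne m$. Choose a nonzero $d\ge0$ below $k$ and $m-m_0$. Now put $\tau=m_0^{1/2}$, and write $k=U_\tau r$ and $d=U_\tau d_0$. Then $0\le d_0\le r$. Since $U_\tau(1+d_0)\le m$, Lemma 2.1(a) gives $U_\tau(m+\delta)^{-1}\le(1+d_0)^{-1}$. Using (6) and $U_k=U_\tau U_rU_\tau$, we obtain
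$$U_\tau U_r1=U_tS(m_0)=U_tS(m)\le U_\tau U_r(1+d_0)^{-1}.$$
By Lemma 4.1(a), $U_r\big(d_0(1+d_0)^{-1}\big)=0$, and hence $U_rd_0=0$. As operators, $rd_0^{1/2}=0$. Therefore $d_0^2\le d_0^{1/2}rd_0^{1/2}=0$, which contradicts $d\ne0$.

*Step 3: the extension.* By Steps 1 and 2, $S$ restricts to an order anti-automorphism of $[k,1]$. The element $s=(1-k)^{1/2}$ is invertible. So
$$\Gamma_k(x)=U_{s^{-1}}\big(S(1-U_sx)-k\big),\qquad\Gamma_k'(x)=1-\Gamma_k(1-x)$$
are order automorphisms of $E(B)$.

Let $X\in B_+$ be such that $k+X$ is invertible, and put $R=U_{s^{-1}}(k+X)$. Then $U_s\langle X\rangle=(1+R)^{-1}$, and so $1-U_s\langle X\rangle=(1+R^{-1})^{-1}$. Consequently
$$\Gamma_k(\langle X\rangle)=U_{s^{-1}}U_tR^{-1}=U_t(k+X)^{-1}.\tag{7}$$
For $X\in B_{++}$ we have $1-\langle X\rangle=\langle X^{-1}\rangle$, and therefore
$$\Gamma'_k(\langle X\rangle)=1-U_t(t^2+X^{-1})^{-1}=\langle U_tX\rangle.\tag{8}$$
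The last equality follows from (F1) for invertible $t$, and by continuity in general.

Both $b/2$ and $(1-b)/2$ are possible choices of $k$. By (7) and (8), for $X\in B_{++}$,
$$\Gamma_{b/2}\,\Gamma'_{(1-b)/2}(\langle X\rangle)=\Gamma_{b/2}\big(\langle\tfrac12U_{(1-b)^{1/2}}X\rangle\big)=\Phi_b(\langle X\rangle).\qquad∎$$

## 7. Proof of Theorem B

We need the commutative case in a local form. It goes back to Kaplansky [K]; for the pointwise formula see [CS] and [E]. We include a proof.

**Lemma 7.1.** *Let $K,K'$ be compact Hausdorff spaces and $\Psi:C(K,[0,1])\to C(K',[0,1])$ an order isomorphism. There is a homeomorphism $\mu:K'\to K$ such that, for all $\omega\in K'$,*
$$x\le x'\text{ near }\mu(\omega)\iff\Psi(x)\le\Psi(x')\text{ near }\omega.\tag{9}$$
*For $\omega$ in a dense $G_\delta$ set, $\Psi_\omega(r)=\Psi(r1)(\omega)$ is an increasing homeomorphism of $[0,1]$, and $\Psi(x)(\omega)=\Psi_\omega(x(\mu(\omega)))$ for all $x$.*

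*Proof.* Let $\mathcal G_\xi$ be the set of functions equal to $1$ near the point $\xi$. Write $x\prec x'$ if $x\wedge z=0$ and $x'\vee z=1$ for some $z$. In that case $x'=1$ on the open set $\{x>0\}$.

The family $\mathcal F=\Psi^{-1}(\mathcal G_\omega)$ is closed under $\wedge$ and does not contain $0$. By Urysohn's lemma in $K'$, for each $x'\in\mathcal F$ there is $x\in\mathcal F$ with $x\prec x'$. So the compact sets $\{x=1\}$, $x\in\mathcal F$, are nonempty and have a common point $\xi$. Using $\prec$ again gives $\mathcal F\subseteq\mathcal G_\xi$.

Symmetrically, $\Psi(\mathcal G_\xi)\subseteq\mathcal G_{\omega'}$ for some $\omega'$. This forces $\omega'=\omega$ and $\Psi(\mathcal G_\xi)=\mathcal G_\omega$. Hence $\mu(\omega)=\xi$ defines a bijection. It maps $\operatorname{int}\{\Psi(x)=1\}$ onto $\operatorname{int}\{x=1\}$, so it is a homeomorphism. Statement (9) follows because $x\le x'$ near $\xi$ exactly when $x\wedge z\le x'$ for some $z\in\mathcal G_\xi$.

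For rationals $q<q'$ in $[0,1]$, the open sets $\{\Psi(q)<\Psi(q')\}$ and $\mu^{-1}\{\Psi^{-1}(q)<\Psi^{-1}(q')\}$ are dense by (9). Let $\omega$ lie in all of them, and put $\xi=\mu(\omega)$. Then $\Psi_\omega$ is strictly increasing and fixes $0$ and $1$. If $\Psi^{-1}(q)(\xi)<r<\Psi^{-1}(q')(\xi)$, then $q\le\Psi_\omega(r)\le q'$ by (9). So $\Psi_\omega$ has dense range and is a homeomorphism. The formula follows from (9) by comparing $x$ with constants. ∎

In what follows, zero algebras and empty spaces are allowed.

*Step 1: a pullback description of $A$.* Let $K_A$ be the weak\* closure of $\Omega_A$. Let $F_A=K_A\setminus\Omega_A$, the closed set of characters in $K_A$ that vanish on $I_A$. By (F3) and the Stone–Weierstrass theorem, evaluation $a\mapsto\hat a$ maps $A$ onto $C(K_A)$. Let $N_A$ be its kernel. The image of $I_A$ is a closed ideal with zero set $F_A$, so it is $C_0(\Omega_A)$.

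Every pure state vanishes on $I_A$ or on $N_A$. Hence $I_A\cap N_A=0$. Writing $\dot a=a+I_A$, we conclude that $a\mapsto(\dot a,\hat a)$ gives an isomorphism
$$A\cong\{(\alpha,\phi)\in A/I_A\oplus C(K_A):\ \chi(\alpha)=\phi(\chi)\text{ for all }\chi\in F_A\}.\tag{10}$$

*Step 2: $f$ passes to the quotients.* Let $(H,H')$ be $(I_A,N_A)$ or $(N_A,I_A)$. We claim that for effects $x,y$,
$$x\le_Hy\iff\text{every }z\in H'\cap[0,x]\text{ satisfies }z\le y.\tag{11}$$
Suppose $x\le_Hy$ and $z\in H'\cap[0,x]$. A pure state $\rho$ vanishes on $H$ or on $H'$, and in either case $\rho(z)\le\rho(y)$. So $z\le y$.

Suppose instead that $x\not\le_Hy$. Then there is a pure state $\rho$ with $\rho(x)>\rho(y)$ that does not vanish on $H'$. Indeed, for $H=N_A$ we can take $\rho\in\Omega_A$. For $H=I_A$ we can take $\rho\in\mathcal P_A$ by Lemma 3.1, since pure states vanishing on $N_A$ are characters. By (F5) there is a net $(c_i)$ in $H'\cap E(A)$ with $\rho(U_{x^{1/2}}c_i)\to\rho(x)$. For large $i$, the element $U_{x^{1/2}}c_i\in H'\cap[0,x]$ is not below $y$. This proves (11).

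We also have
$$\hat x\le\hat y\text{ on }F_A\iff x\le_{I_A}z\le_{N_A}y\text{ for some }z\in E(A).\tag{12}$$
For "⇒", take $z=(\dot x,\min(\hat x,\hat y))$ in (10). The converse is clear.

By Lemma 3.2 and (11), $f$ carries the relation $\le_{N_A}$ to $\le_{N_B}$. It therefore maps $N_A\cap E(A)=\{x\in E(A):x\le_{N_A}0\}$ onto $N_B\cap E(B)$. By (11) again, it carries $\le_{I_A}$ to $\le_{I_B}$. Hence it also preserves the relation (12). The same holds for $f^{-1}$. Since effects lift, $f$ induces order isomorphisms
$$f_1:E(A/I_A)\to E(B/I_B),\qquad f_2:E(C(K_A))\to E(C(K_B)),\qquad f_3:E(C(F_A))\to E(C(F_B)).$$

By Lemma 3.1 and Theorem A, there is a Jordan isomorphism $J_1:A/I_A\to B/I_B$ with $f_1=\Phi_{\dot b}J_1$ on $E^\circ(A/I_A)$. Lemma 7.1, applied to $f_2$ and $f_3$, gives homeomorphisms $\mu:K_B\to K_A$ and $\nu:F_B\to F_A$.

*Step 3: the pieces are compatible.* Let $\chi\in F_B$ and $x\in E(A)$. If $\hat x=1$ near $\mu(\chi)$ in $K_A$, then $\widehat{f(x)}=1$ near $\chi$ in $K_B$, and hence near $\chi$ in $F_B$. So $\hat x(\nu(\chi))=1$. Urysohn's lemma gives $\mu(\chi)=\nu(\chi)$. In particular, $\mu(F_B)=F_A$.

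We claim that
$$\chi(J_1\dot a)=\mu(\chi)(a)\qquad(\chi\in F_B,\ a\in A).\tag{13}$$
By Lemma 7.1 for $f_3$, the characters with $0<\chi(b)<1$ are dense in $F_B$. By continuity it suffices to treat these.

Suppose $\mu(\chi)(a)>0$, and choose $\delta>0$ so that $x=\frac12+\delta a\in E^\circ(A)$. Then $\hat x\ge\frac12$ near $\mu(\chi)$. By (9), and because $\chi$ vanishes on $I_B$,
$$\Phi_{\chi(b)}(\tfrac12)=\chi(b)\le\chi(f(x))=\Phi_{\chi(b)}\big(\tfrac12+\delta\,\chi(J_1\dot a)\big).$$
The scalar function $\Phi_{\chi(b)}$ is strictly increasing, so $\chi(J_1\dot a)\ge0$. For arbitrary $a$, apply this to $\varepsilon\pm(a-\mu(\chi)(a))$ with $\varepsilon>0$. This gives (13).

*Step 4: conclusion.* By (10), (13) and $\mu(F_B)=F_A$, the map
$$J(\alpha,\phi)=(J_1\alpha,\ \phi\circ\mu)$$
is a Jordan isomorphism of $A$ onto $B$. Property 1 is the formula for $f_1$. Property 2 follows from Lemma 7.1 for $f_2$, since $\Omega_B$ is open in $K_B$.

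Property 1 determines $J$ modulo $I_B$, because $\Phi_{\dot b}$ is injective. In property 2 we necessarily have $f_\omega(r)=\omega(f(r1))$, so this property determines $J$ modulo $N_B$. Hence $J$ is unique.

Finally, property 1 and (2) determine $f_1$, and property 2 determines $f_2$. By (10), these two maps determine $f$. ∎

## 8. Proofs of the corollaries

**Proof of Corollary C.** (1)⇒(2) follows from Theorem A and (2), since $\Phi_{1/2}$ is the identity.

(1)⇒(3). Let $f:A_+\to B_+$ be an order isomorphism. For $c\in A_{++}$, the map $U_{c^{1/2}}$ identifies $E(A)$ with $[0,c]$. For $0<\lambda<1$ it transports $\sigma_\lambda$ to
$$\sigma^c_\lambda(a)=U_{a^{1/2}}\big(\lambda+(1-\lambda)U_{a^{1/2}}c^{-1}\big)^{-1}\qquad(0\le a\le c).$$
Indeed, for invertible $a$ both maps give $(\lambda a^{-1}+(1-\lambda)c^{-1})^{-1}$, and both are continuous.

Put $c_n=n1+f^{-1}(n1)$. This sequence increases, with $c_n\ge n$ and $f(c_n)\ge n$. By Theorem 5.2,
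$$f(\sigma_\lambda^{c_n}a)=\sigma_\lambda^{f(c_n)}f(a)\qquad(n\ge\|a\|).$$
As $n\to\infty$, the elements $\sigma_\lambda^{c_n}a$ increase to $a/\lambda$ in norm, and the right side increases to $f(a)/\lambda$. Since $f$ preserves suprema, $f(a/\lambda)=f(a)/\lambda$. So $f$ is positively homogeneous, and Lemma 2.2(c) applies.

(3)⇒(4). An order isomorphism $f:A\to B$ maps $-n+A_+$ onto $f(-n)+B_+$. By (3) it is affine on each of the sets $-n+A_+$, and these increase to $A$.

It remains to show that (2) and (4) fail if $I_A\ne0$. Choose a nonzero $c\in I_A\cap E(A)$. Let $\psi\ne\mathrm{id}$ be an increasing homeomorphism of $\mathbb R$ that is the identity outside $(0,\frac12)$. Put
$$f(a)=a+c\circ(\psi(a)-a).$$
In (10), this map is the identity on $A/I_A$. On $C(K_A)$ it acts at each point $\chi$ by the increasing homeomorphism
$$r\mapsto(1-\chi(c))\,r+\chi(c)\,\psi(r).$$
By compactness, the inverses of these homeomorphisms are also jointly continuous in $(\chi,r)$. For $\chi\in F_A$ the homeomorphism is the identity. So $f$ is an order automorphism of $A$. It fixes $0$, $\frac12$ and $1$, and it is not affine on $E(A)$.

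For the last assertion, let $f:A_+\to B_+$ be any order isomorphism, and take $c_1$ as above. Then $E(A)\cong[0,c_1]\cong[0,f(c_1)]\cong E(B)$, and Theorem B applies. An order isomorphism $A\to B$ yields one $A_+\to B_+$ after a translation. ∎

**Proof of Corollary D.** (a) The weak\* closure of $I_B$ in $B$ is an associative ideal. So $I_B$ is weak\* closed, and hence a direct summand.

If $k$ is dense, then $U_{k^{1/2}}$ is injective by Lemma 4.1(a), so the range projection $r(k)$ is $1$. By [RW, Proposition 3.1], in any JBW-algebra $U_{k^{1/2}}$ maps $[0,r(k)]$ onto $[0,k]$. Thus $k$ is almost invertible.

(b) Positive invertible elements are clearly almost invertible. Suppose $k$ is almost invertible but not invertible. Since $U_{k^{1/2}}$ is injective, $0$ is not isolated in the spectrum of $k$.

Choose spectral values $s_j$ strictly decreasing to $0$. Choose continuous functions $\phi_j$ with values in $[0,1]$ and pairwise disjoint supports, such that $\phi_j(s_j)=1$ and $\phi_j$ vanishes outside $[s_j/2,2s_j]$. For $M\subseteq\mathbb N$, the series
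$$w_M=\sum_{j\in M}k\,\phi_j(k)$$
converges in norm to an element of $[0,k]$. So $w_M=U_{k^{1/2}}r_M$ for some $r_M\in E(B)$. We have $w_M-w_{M'}\le\|r_M-r_{M'}\|\,k$. Evaluating at $s_j$ for $j\in M\setminus M'$ gives $\|r_M-r_{M'}\|\ge1$. Thus the elements $r_M$ form an uncountable $1$-separated set, and $B$ is not separable. ∎
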